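\documentclass[]{spie}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\Der}{\mathrm{d}}
\newcommand{\Img}{\mathrm{i}}
\newcommand{\Eul}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PIE}{\mathsf{PIE}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\DM}{D_{\mathrm{M}}}

\title{Optimal convergence to the Holevo limit in noisy photon-starved optical communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pulse position modulation with photon counting is known to reach the Holevo limit on the photon information efficiency of a noisy optical link as the signal strength $n_a$ tends to zero. We determine how fast this limit can be approached with laser light and an arbitrary receiver that measures $m$ slots jointly. Matching upper and lower bounds give the two leading terms of the efficiency gap for all $m\le L^\nu$, where $L=\ln(1/n_a)$ and $\nu<3$. Photon counting is strictly suboptimal even for $m=1$. We construct an asymptotically optimal single-slot measurement and show that at low noise a weak displacement recovers almost all of its advantage. The leading term of the gap, proportional to $(\ln L)/L$, cannot be reduced until $m$ is comparable with $L$. Above this threshold the gap falls as $(\ln L)/\sqrt{mL}$.
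\end{abstract}

\section{INTRODUCTION}

Background noise puts a ceiling on the information carried by one detected photon. With $n_b$ noise photons per mode, the Holevo capacity\cite{Giovannetti2014} limits the photon information efficiency (PIE) to $\ln(1+1/n_b)$ nats per photon.\cite{Jarzyna2017,Ding2019} In the context of deep-space links, Banaszek {\em et al.}\cite{Banaszek2019} found that pulse position modulation (PPM) with photon number resolved (PNR) detection reaches this ceiling when the signal power vanishes. Jarzyna\cite{Jarzyna2019} proved the corresponding statement for general noisy Gaussian channels, and the subject has recently been reviewed.\cite{Review2025} These results identify the limit. They do not give the rate of convergence, or tell whether another receiver does better at the same power. Refined low-power expansions are available for the Poisson channel, where the receiver is fixed.\cite{Lapidoth2011,Wang2014} For receivers that measure a limited number of slots jointly, Chung, Guha, and Zheng\cite{Chung2016} derived achievable rates with pure-state signals. The recent finite-length corrections of Mahmood, Wagner, and Wilde\cite{Mahmood2026} concern a different resource, the length of the entire code at a fixed power.

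In this paper we find the optimal rate of convergence over all coherent-state constellations and all quantum measurements on $m$ slots. The result improves on PPM with PNR detection in two ways. A better single-slot measurement reduces the second term of the gap to the Holevo limit by an explicit amount, which we prove to be the largest possible. Joint detection of a polylogarithmic number of slots reduces the gap itself, almost to the square of its photon-counting value.

\section{CAPACITY LIMITS}
\label{Sec:Limits}

We adopt the single-mode noise model of Ref.~\citenum{Banaszek2019} and measure information in nats. The noise strength $n_b>0$ is fixed throughout. An empty slot arrives in the thermal state
\begin{equation}
\sigma=\frac{\Eul^{-\beta\hat n}}{1+n_b},\qquad \beta=\ln\left(1+\frac{1}{n_b}\right),
\end{equation}
where $\hat n$ is the photon number operator. A slot with the received amplitude $\alpha$ is in the state $\rho_\alpha$, obtained by displacing $\sigma$ by $\alpha$. Both states have the entropy $g(n_b)=\beta n_b+\ln(1+n_b)$, where $g(x)=(x+1)\ln(x+1)-x\ln x$. For an average of $n_a$ signal photons per slot the Holevo bound reads\cite{Giovannetti2014}
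\begin{equation}
\PIE_{\rm Hol}=\beta-\frac{h(n_a)}{n_a},\qquad h(x)=\beta x-g(n_b+x)+g(n_b).
\end{equation}
The function $h$ is convex and increasing, with $h(0)=h'(0)=0$ and $h''(x)=1/[(n_b+x)(1+n_b+x)]$. Thus $\PIE_{\rm Hol}=\beta-O(n_a)$, and the difference between $\PIE_{\rm Hol}$ and $\beta$ will be negligible.

Suppose that the receiver measures blocks of $m$ slots, while the outer classical code is arbitrarily long. A block with amplitudes $\ba\in\mathbb C^m$ is in the product state $\rho_{\ba}$, and the best attainable efficiency is
\begin{equation}
\PIE_m=\frac{1}{mn_a}\sup I(\ba;Y).
\end{equation}
The supremum of the mutual information runs over all input distributions with $\langle|\ba|^2\rangle\le mn_a$ and all measurements on the block, with outcome $Y$. We write $\PIE_{\rm PNR}$ for the same quantity with $m=1$ and the measurement fixed to PNR detection.

The answer involves three quantities. The first is a characteristic pulse energy $E_m$, the unique positive solution of
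\begin{equation}
m\,h(E_m/m)=L,\qquad L=\ln(1/n_a).
\label{Eq:Em}
\end{equation}
Since $h(x)$ is of order $\min(x,x^2)$, the energy $E_m$ is of order $L+\sqrt{mL}$. The second is the function
\begin{equation}
\Phi(E)=\tfrac12\ln[2\pi\Eul(1+2n_b)E]-g(n_b).
\end{equation}
The third is a constant $\kappa$ built from the probability density $\mu(\phi)=\frac{\pi}{2\beta}\operatorname{sech}^2(\pi\phi/\beta)$ wrapped around a circle:
\begin{equation}
f(\phi)=2\pi\sum_{l\in\mathbb Z}\mu(\phi+2\pi l)=1+2\sum_{j\ge1}f_j\cos j\phi,\qquad
f_j=\frac{j\beta/2}{\sinh(j\beta/2)},\qquad
\kappa=\int_{-\pi}^{\pi}\frac{\Der\phi}{2\pi}\,f\ln f.
\label{Eq:kappa}
\end{equation}
As $f$ is not constant, $\kappa>0$.

{\bf Theorem.} {\em Fix $n_b>0$ and $\nu<3$. For $n_a\to0$, uniformly in $1\le m\le L^\nu$,}
\begin{equation}
\PIE_m=\beta-\frac{\Phi(E_m)-\kappa+o(1)}{E_m}.
\label{Eq:Main}
\end{equation}
{\em The upper bound contained in Eq.~(\ref{Eq:Main}) holds for every fixed $\nu$. For PNR detection,}
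\begin{equation}
\PIE_{\rm PNR}=\beta-\frac{\Phi(E_1)+o(1)}{E_1},
\label{Eq:PNR}
\end{equation}
{\em and this value is attained by PPM. If each slot is weakly displaced before PNR detection, PPM attains at least the right-hand side of Eq.~(\ref{Eq:Main}) for $m=1$ with $\kappa$ replaced by}
\begin{equation}
\kappa_{\rm d}=\max_{y\ge0}\,[f_1y-\ln I_0(y)],
\label{Eq:kappad}
\end{equation}
{\em where $I_0$ is the modified Bessel function.}

For single-slot receivers $E_1=L/\beta+O(\ln L)$, so that
\begin{equation}
\PIE_1=\beta-\frac{\beta}{L}\left[\frac12\ln\frac{2\pi\Eul(1+2n_b)L}{\beta}-g(n_b)-\kappa+o(1)\right].
\end{equation}
The best such receiver therefore exceeds photon counting by $(\beta\kappa+o(1))/L$ nats per photon. The inequality $\ln I_0(y)\le y^2/4$ gives $\kappa_{\rm d}\ge f_1^2=\beta^2n_b(1+n_b)$. For $n_b\to0$ we have $f\to1$ uniformly, and a second-order expansion of $f\ln f$ gives $\kappa\sim\sum_jf_j^2\sim f_1^2$. Hence $\kappa_{\rm d}/\kappa\to1$, and at low noise a displacement captures almost the whole advantage.

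For joint detection, the asymptotic forms of $h$ turn Eq.~(\ref{Eq:Main}) into
\begin{equation}
\beta-\PIE_m\sim
\begin{cases}
\dfrac{\beta\ln L}{2L}, & m\ll L,\\[3mm]
\dfrac{\ln(mL)}{4\sqrt{2n_b(1+n_b)\,mL}}, & L\ll m\le L^\nu.
\end{cases}
\label{Eq:Regimes}
\end{equation}
When $m$ is proportional to $L$, the ratio $\beta E_m/L$ is a constant larger than one, because $h(x)<\beta x$. The threshold for a leading-order benefit from joint detection thus lies at $m$ of order $\ln(1/n_a)$.

The rest of the paper proves the theorem. The symbol $C$ denotes constants that depend only on $n_b$ and $\nu$.

\section{Photocount statistics}
\label{Sec:Counts}

The photon number distribution of $\rho_{\sqrt E}$ and its generating function are\cite{Arecchi1966}
\begin{equation}
p_E(k)=\frac{\Eul^{-\beta k-E/(1+n_b)}}{1+n_b}\,\mathcal L_k\!\left(-\frac{E}{n_b(1+n_b)}\right),\qquad
\sum_kp_E(k)\zeta^k=\frac{\exp\left(-\frac{E(1-\zeta)}{1+n_b(1-\zeta)}\right)}{1+n_b(1-\zeta)},
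\label{Eq:Laguerre}
\end{equation}
where $\mathcal L_k$ is a Laguerre polynomial. The mean is $\bar k=E+n_b$ and the variance is $v=(1+2n_b)E+n_b(1+n_b)$. We need two consequences of these formulas.

The first is a tail bound. For $m$ slots with $|\ba|^2=E$, the generating function of the total photon number $\hat N$ has the same form, with the denominator raised to the power $m$. Its logarithm at $\zeta=\Eul^\theta$ has a second derivative $O(E+m)$ near $\theta=0$. For large $E$ this gives
\begin{equation}
\left\langle\exp\left(\pm\frac{\hat N-E-mn_b}{\sqrt{E+m}}\right)\right\rangle\le C.
\label{Eq:Tails}
\end{equation}

The second is a local limit theorem. At $\zeta=\Eul^{\Img\theta}$ the modulus of the generating function is at most $\exp[-E(1-\cos\theta)/(1+2n_b)]$. The characteristic function of $(k-\bar k)/\sqrt v$ converges pointwise to the Gaussian one. Fourier inversion and dominated convergence then show that, for $E\to\infty$ and uniformly in $k$,
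\begin{equation}
p_E(k)=\gamma(k)+o(v^{-1/2}),\qquad \gamma(k)=(2\pi v)^{-1/2}\Eul^{-(k-\bar k)^2/(2v)}.
\end{equation}
Fix $\eta>0$ and define the envelope $q(k)=\gamma(k)+\eta(2\pi v)^{-1/2}$. For large $E$ it satisfies
\begin{equation}
q(k)\ge p_E(k),\qquad |\ln q(k+1)-\ln q(k)|\le\varepsilon_E,
\label{Eq:Envelope}
\end{equation}
where $\varepsilon_E\to0$ at fixed $\eta$. The function $\ln(\Eul^{-x^2/2}+\eta)$ is bounded and continuous. Its average over a standard normal variable $x$ tends to $-1/2$ as $\eta\to0$. Therefore
\begin{equation}
\lim_{\eta\to0}\lim_{E\to\infty}\Bigl[\sum_kp_E(k)\ln q(k)+\tfrac12\ln(2\pi\Eul v)\Bigr]=0.
\label{Eq:EnvelopeEntropy}
\end{equation}
Since $-\Tr\rho_{\sqrt E}\ln\sigma=\beta E+g(n_b)$, the relative entropy between the photocounts from a pulse and from an empty slot obeys
\begin{equation}
D(p_E\|p_0)\le\beta E+g(n_b)+\sum_kp_E(k)\ln q(k),\qquad\text{hence}\qquad D(p_E\|p_0)\le\beta E-\Phi(E)+o(1).
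\label{Eq:DPNR}
\end{equation}

\section{Single-slot measurements}
\label{Sec:Single}

Let $\DM(E)$ be the largest relative entropy between the outcome distributions for $\rho=\rho_{\sqrt E}$ and for $\sigma$, taken over all measurements. The quantum relative entropy of these states is $\beta E$. Deficits of logarithmic order are familiar from the pinching method.\cite{Hiai1991} Here we need the deficit up to a vanishing error, and will show that
\begin{equation}
\DM(E)=\beta E-\Phi(E)+\kappa+o(1),\qquad E\to\infty.
\label{Eq:DM}
\end{equation}

\subsection{Upper bound}

We use the multivariate Golden--Thompson inequality of Sutter, Berta, and Tomamichel.\cite{Sutter2017} For positive definite matrices $\omega,\tau,\rho$, their Corollary 3.3 with the Schatten index $p=2$ states that
\begin{equation}
\ln\Tr\Eul^{\ln\omega+\ln\tau+\ln\rho}\le\int_{-\infty}^\infty\Der\phi\,\mu(\phi)\ln A(\phi),\qquad
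A(\phi)=\Tr\bigl[\omega\,\tau^{1/2+\Img\phi/\beta}\rho\,\tau^{1/2-\Img\phi/\beta}\bigr].
\label{Eq:SBT}
\end{equation}
We have substituted $t=2\phi/\beta$ in their density $\frac\pi2(\cosh\pi t+1)^{-1}$.

It suffices to consider measurements $\{\Pi_y\}$ with finitely many outcomes, since relative entropy is the supremum over finite coarse-grainings. Truncate $\rho$, $\sigma$, and $\Pi_y$ at a finite photon number, renormalize both states, and rescale $q$ by the same factor as $\rho$. The truncated states are positive definite and Eq.~(\ref{Eq:Envelope}) still holds. The cutoff will be removed at the end.

As in the variational formula for the measured relative entropy,\cite{Berta2017} put $\omega=\sum_yr_y\Pi_y$ with $r_y=\Tr\rho\Pi_y/\Tr\sigma\Pi_y$, omitting the operators $\Pi_y$ that vanish. Then $\omega>0$ and $\Tr\sigma\omega=1$. By operator concavity of the logarithm, the relative entropy of the outcomes is at most $\Tr\rho\ln\omega$.

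Choose $\tau=\sigma/q(\hat n)$. The Gibbs variational principle, Eq.~(\ref{Eq:SBT}), and Jensen's inequality give
\begin{equation}
\Tr\rho(\ln\omega+\ln\tau)\le\int\Der\phi\,\mu\ln A\le\kappa+\ln\int\Der\phi\,\frac{\mu}{f}\,A,
\label{Eq:Chain}
\end{equation}
where we used $\int\Der\phi\,\mu\ln f=\kappa$. The last integral equals $\Tr[\sigma^{1/2}\omega\sigma^{1/2}G]$, where the Hermitian matrix $G$ has the Fock-basis elements
\begin{equation}
G_{kl}=\frac{\rho_{kl}}{\sqrt{q(k)q(l)}}\,W(\lambda_k-\lambda_l),\qquad
\lambda_k=k+\frac{\ln q(k)}{\beta},\qquad
W(x)=\int\Der\phi\,\frac{\mu(\phi)}{f(\phi)}\,\Eul^{-\Img x\phi}.
\end{equation}
Because $\sigma^{1/2}\omega\sigma^{1/2}$ is a density matrix, the integral is at most $\|G\|$.

The weight $\mu/f$ has been chosen to make $G$ nearly diagonal. Its $2\pi$-periodization is the constant $1/(2\pi)$, so $W(0)=1$ and $W$ vanishes at all other integers. It is also a Schwartz function, so $|W'(x)|\le C(1+|x|)^{-3}$. By Eq.~(\ref{Eq:Envelope}), $\lambda_k-\lambda_l$ differs from $k-l$ by at most $\varepsilon_E|k-l|/\beta$. Once $\varepsilon_E\le\beta/2$, it follows that
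\[
|W(\lambda_k-\lambda_l)|\le\frac{C\varepsilon_E}{(k-l)^2},\qquad k\ne l.
\]
Positivity of $\rho$ gives $|\rho_{kl}|\le\sqrt{q(k)q(l)}$. All absolute row sums of $G$ are therefore at most $1+C\varepsilon_E$, and so is $\|G\|$, whatever the cutoff.

We insert this in Eq.~(\ref{Eq:Chain}) and remove the cutoff, using lower semicontinuity of the relative entropy. The outcome is
\begin{equation}
\DM(E)\le\beta E+g(n_b)+\sum_kp_E(k)\ln q(k)+\kappa+C\varepsilon_E.
\end{equation}
Together with Eq.~(\ref{Eq:EnvelopeEntropy}), this proves the upper bound in Eq.~(\ref{Eq:DM}).

\subsection{Three receivers}

Consider a measurement with integer outcomes $k$, distributed according to $P(k)$ for the pulse and $Q(k)$ for an empty slot. Suppose that there are constants $z$ and $w$ such that, for $E\to\infty$,
\begin{gather}
(1+n_b)\sum_kQ(k)\Eul^{\beta k}\gamma(k)\le\Eul^z+o(1),\label{Eq:CondQ}\\
\langle k\rangle_P=\bar k+w+o(1),\qquad\langle(k-\bar k)^2\rangle_P\le v+o(v),\qquad\langle\Eul^{(k-E)/\sqrt E}\rangle_P\le C.\label{Eq:CondP}
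\end{gather}
Then the score $t(k)=\beta k+\ln(1+n_b)-z+\ln\gamma(k)$ satisfies
\begin{equation}
\langle\Eul^t\rangle_Q\le1+o(1),\qquad\langle t\rangle_P\ge\beta E-\Phi(E)+(\beta w-z)-o(1).
\label{Eq:Score}
\end{equation}
We call $\beta w-z$ the {\em gain} of the measurement. Since $D(P\|Q)\ge\langle t\rangle_P-\ln\langle\Eul^t\rangle_Q$, a measurement with gain $\kappa$ will complete the proof of Eq.~(\ref{Eq:DM}).

{\em Photon counting.} Here $z=w=0$, by Sec.~\ref{Sec:Counts} and $\sum_{k\in\mathbb Z}\gamma(k)\to1$. The gain is zero.

{\em Displaced photon counting.} Displacement before counting is a standard tool in state discrimination.\cite{Takeoka2008} We add, in phase with the pulse, the small amplitude $\xi=\frac y2\sqrt{n_b(1+n_b)/E}$ for a fixed $y\ge0$. The pulse energy becomes $(\sqrt E+\xi)^2$, so Eq.~(\ref{Eq:CondP}) holds with $w=y\sqrt{n_b(1+n_b)}=f_1y/\beta$. Comparing power series term by term gives $\mathcal L_k(-x)\le I_0(2\sqrt{kx})$ for $x\ge0$, and hence
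\[
(1+n_b)Q(k)\Eul^{\beta k}\le I_0\bigl(y\sqrt{k/E}\bigr).
\]
Under the weight $\gamma$ the ratio $k/E$ concentrates at one, and the bound $I_0(x)\le\Eul^{x^2/4}$ controls the tails. Thus Eq.~(\ref{Eq:CondQ}) holds with $z=\ln I_0(y)$. Optimizing over $y$ gives the gain $\kappa_{\rm d}$.

{\em The optimal measurement.} Extend the Fock ladder to all integers by representing $|k\rangle$ as the function $\Eul^{\Img k\phi}$ on the circle, so that $\hat n=-\Img\partial_\phi$. Expand $\ln f(\phi)=\ell_0+\sum_{j\ge1}\ell_j\cos j\phi$ and define
\begin{equation}
F(\phi)=\sum_{j\ge1}\frac{\ell_j\sin j\phi}{2\sinh(j\beta/2)},\qquad \hat U=\Eul^{\Img F(\phi)}=\sum_{j\in\mathbb Z}c_j\Eul^{\Img j\phi}.
\label{Eq:U}
\end{equation}
The receiver applies the unitary $\hat U$ and measures $\hat n$. Restricted to the physical states $k\ge0$, this is a valid generalized measurement.

The function $f$ is positive and real-analytic, so the $\ell_j$ decay exponentially. Consequently $F$ is analytic in a strip wider than $|\operatorname{Im}\phi|\le\beta/2$, and $\sum_j|c_j|\Eul^{\beta|j|/2}<\infty$. By construction $-2\operatorname{Im}F(\phi-\Img\beta/2)=\ln f(\phi)-\ell_0$. Parseval's identity then yields
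\begin{equation}
(1+n_b)Q(k)\Eul^{\beta k}=\sum_{j\le k}|c_j|^2\Eul^{\beta j}\le\int_{-\pi}^\pi\frac{\Der\phi}{2\pi}\bigl|\Eul^{\Img F(\phi-\Img\beta/2)}\bigr|^2=\Eul^{-\ell_0},
\end{equation}
which is Eq.~(\ref{Eq:CondQ}) with $z=-\ell_0$.

The measured observable is $\hat U^\dagger\hat n\hat U=\hat n+F'(\phi)$. On physical states the annihilation operator is $\Eul^{-\Img\phi}\sqrt{\hat n}$, and its mean in the pulse is $\sqrt E$. By the Cauchy--Schwarz inequality,
\[
E\,|1-\langle\Eul^{-\Img\phi}\rangle|^2\le\langle(\sqrt{\hat n}-\sqrt E)^2\rangle\le\langle(\hat n-E)^2\rangle/E\le C.
\]
The phase therefore concentrates at zero, and the first condition in Eq.~(\ref{Eq:CondP}) holds with $w=F'(0)$. The second holds because $F'$ is bounded. The third follows from Eq.~(\ref{Eq:Tails}) and from $\|\Eul^{\theta\hat n/2}\hat U\Eul^{-\theta\hat n/2}\|\le\sum_j|c_j|\Eul^{\theta j/2}\le C$ at $\theta=1/\sqrt E$. Finally,
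\begin{equation}
\beta w-z=\ell_0+\sum_{j\ge1}\ell_jf_j=\int_{-\pi}^\pi\frac{\Der\phi}{2\pi}\,f\ln f=\kappa,
\end{equation}
which establishes Eq.~(\ref{Eq:DM}).

\section{Joint detection}
\label{Sec:Converse}

We now prove the upper bounds in the theorem. Let $\Delta(E)=\beta E-\DM(E)$, and let $P_{\ba}$ be the outcome distribution of an arbitrary measurement on $m$ slots. If $|\ba|^2=E$, an interferometer maps $\rho_{\ba}$ to $\rho_{\sqrt E}\otimes\sigma^{\otimes(m-1)}$ and leaves $\sigma^{\otimes m}$ unchanged. The last $m-1$ modes can be counted as part of the apparatus, so
\begin{equation}
D(P_{\ba}\|P_0)\le\beta E-\Delta(E).
\label{Eq:Block}
\end{equation}
Applying this to $j$ identical pulses measured separately shows that $\Delta(jE)\le j\Delta(E)$.

Given $\eta>0$, Eq.~(\ref{Eq:DM}) provides $E_0$ such that for $E\ge E_0$ the ratio $\Delta(E)/E$ is bounded below by $[\Phi(E)-\kappa-\eta]/E$, and this bound is positive and decreasing. Every smaller positive energy has an integer multiple in $[E_0,2E_0]$. Hence
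\begin{equation}
\inf_{0<E\le E^*}\frac{\Delta(E)}{E}\ge\frac{\Phi(E^*)-\kappa-o(1)}{E^*},\qquad E^*\to\infty.
\label{Eq:Inf}
\end{equation}

Equation~(\ref{Eq:Inf}) favors bright pulses, but the information carried by a pulse is also limited by the number of available signals. To combine the two restrictions we use the duality bound\cite{Lapidoth2003} $I(\ba;Y)\le\langle D(P_{\ba}\|\tilde P)\rangle$, valid for any distribution $\tilde P$. Set
\[
E^*=(1+L^{-1/2})E_m,\qquad x=E^*/m,\qquad\delta=n_a/E_m^2,\qquad\tilde P=(1-\delta)P_0+\delta P'.
\]
Here $P'$ is the outcome distribution for $\sigma_x^{\otimes m}$, and $\sigma_x$ is the thermal state with $n_b+x$ photons.

For $E\le E^*$ we keep only the first term of $\tilde P$, which gives $D(P_{\ba}\|\tilde P)\le\beta E-\Delta(E)+2\delta$. For $E>E^*$ we keep only the second term and use monotonicity of the quantum relative entropy:
\begin{align}
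D(P_{\ba}\|\tilde P)&\le\ln\frac1\delta+D(\rho_{\ba}\|\sigma_x^{\otimes m})
=\ln\frac1\delta+\beta E-mh(x)-h'(x)(E-E^*)\nonumber\\
&\le\beta E-\frac{E}{E^*}\left[mh(x)-\ln\frac1\delta\right].
\label{Eq:Bright}
\end{align}
The last step uses $h'(x)\ge h(x)/x$. Convexity and Eq.~(\ref{Eq:Em}) give $mh(x)\ge L+\sqrt L$. For $m\le L^\nu$ with any fixed $\nu$ we have $\ln(1/\delta)=L+O(\ln L)$ and $\Phi(E^*)=O(\ln L)$. The square bracket in Eq.~(\ref{Eq:Bright}) therefore exceeds $\Phi(E^*)$ for small $n_a$.

Combining the two cases with Eq.~(\ref{Eq:Inf}), we obtain for every input distribution
\begin{equation}
I(\ba;Y)\le(\beta-\Gamma)\langle|\ba|^2\rangle+2\delta,\qquad\Gamma=\frac{\Phi(E_m)-\kappa-o(1)}{E_m}.
\label{Eq:Affine}
\end{equation}
Replacing $E^*$ by $E_m$ has changed the numerator of $\Gamma$ only by $O(L^{-1/2}\ln L)$. Since $\delta/n_a=o(1/E_m)$, the upper bound in Eq.~(\ref{Eq:Main}) follows.

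For PNR detection, replace $\Delta(E)$ with $\beta E-D(p_E\|p_0)$. This is at least $\Phi(E)-o(1)$ for large $E$, by Eq.~(\ref{Eq:DPNR}). On any bounded range of energies it is at least $\Delta(E)$, and so at least a positive constant times $E$. Equation~(\ref{Eq:Inf}) then holds without $\kappa$, and the same argument gives the upper bound in Eq.~(\ref{Eq:PNR}).

Both bounds extend to adaptive receivers by the reasoning of Rosati, Mari, and Giovannetti.\cite{Rosati2017} Let the receiver repeatedly apply a lossless interferometer to the unmeasured signal modes and then measure and discard at most $m$ of them, with all choices depending on earlier outcomes. Given the codeword and those outcomes, the remaining modes are always in a product of displaced thermal states. Equation~(\ref{Eq:Affine}) thus bounds each term in the chain rule for the mutual information. The measured energies add up to at most the energy of the codeword, and there is at most one step per slot. Summing gives the same bound on PIE. In particular, structured receivers for Hadamard words\cite{Guha2011} that end in PNR detection cannot exceed Eq.~(\ref{Eq:PNR}).

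\section{Pulse position modulation}
\label{Sec:PPM}

To attain the bounds we let a pulse occupy one of $M$ blocks in a frame, and one of $J$ generally nonorthogonal modes within that block. The receiver first identifies the mode while barely disturbing the state. It then applies to that mode a measurement from Sec.~\ref{Sec:Single} and passes the outcome to a soft decoder. The first stage is a form of sequential decoding.\cite{Giovannetti2012,Sen2012,Wilde2012} We build it from tests that conserve the total photon number, which will prevent it from raising the probability of large scores in empty blocks. Randomly chosen modes have also been used for finite-length coding.\cite{Mahmood2026}

We may assume $1\le\nu<3$. Choose
\begin{equation}
\varepsilon=L^{-(3-\nu)/8},\qquad E=(1-\varepsilon)E_m,\qquad
M=\left\lceil\frac{E}{mn_a}\right\rceil,\qquad J=\left\lceil\Eul^{\beta E-L+\varepsilon L/2}\right\rceil,
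\end{equation}
and write $b=(\ln L)^2$ and $s=b\sqrt E$. Since $E=O(L^{(1+\nu)/2})$, we have $s=o(\varepsilon L)$. This is the step that needs $\nu<3$. Convexity gives $mh(E/m)\le(1-\varepsilon)L$. For $m=1$ and small $n_a$ one has $J=1$. The first stage is then omitted, and the format is ordinary PPM of order $M$.

\subsection{Identification of the mode}

For a unit vector $u\in\mathbb C^m$, let $\hat n_u$ be the photon number in the mode $u$. It commutes with $\hat N$. Let $\hat T_u$ be the projector onto the subspace where
\begin{equation}
\hat n_u\ge k_0=\lfloor E-s\rfloor\qquad\text{and}\qquad\hat N\le K_0=\bigl\lceil mn_b+E+b\sqrt{E+m}\,\bigr\rceil.
\end{equation}
By Eq.~(\ref{Eq:Tails}), applied to the mode $u$ and to the whole block, the pulse $\ba=\sqrt E\,u$ fails this test with probability at most $C\Eul^{-b}$.

Now average $\hat T_u$ over uniformly random $u$. Interferometers act irreducibly on the $K$-photon subspace. By Schur's lemma, on this subspace with $k_0\le K\le K_0$ the average is the identity multiplied by
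\begin{equation}
R_K=\binom{K-k_0+m-1}{m-1}\Big/\binom{K+m-1}{m-1}=\prod_{i=1}^{m-1}\frac{K-k_0+i}{K+i}.
\end{equation}
It vanishes for other $K$. The factor $R_K$ is nondecreasing in $K$. Comparing the sum of logarithms with an integral gives
\begin{align}
\ln R_{K_0}&\le-m\left[g\Bigl(\frac{K_0}{m}\Bigr)-g\Bigl(\frac{K_0-k_0}{m}\Bigr)\right]+\ln(1+k_0)\nonumber\\
&\le-\beta k_0+m\,h\Bigl(\frac{E+r}{m}\Bigr)+\ln(1+k_0),
\end{align}
where $r=K_0-mn_b-E$, and the second line uses the definition of $h$ and $h\ge0$.

Next, $mh((E+r)/m)\le mh(E/m)+rh'((E+r)/m)$, and the last term is $O(s)$. Indeed, for $m\le E$ we have $r=O(s)$ and $h'\le\beta$. For $m>E$ we have $r=O(b\sqrt m)$ and $h'(x)\le Cx$, so the term is $O(bE/\sqrt m+b^2)=O(s)$. For small $n_a$ we conclude that
\begin{equation}
\ln R_{K_0}\le-\beta E+(1-\varepsilon)L+O(s),\qquad(J-1)R_{K_0}\le\Eul^{-\varepsilon L/4}.
\end{equation}

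Draw $u_1,\ldots,u_J$ independently. Write $\hat T_j$ for the corresponding tests and $\rho_j$ for the states with $\ba=\sqrt E\,u_j$. Put
\[
e_j=\Tr\rho_j(1-\hat T_j)+\sum_{i<j}\Tr\rho_j\hat T_i.
\]
The expectation of $e_j$ is at most $C\Eul^{-b}+\Eul^{-\varepsilon L/4}$. We can therefore fix a set of modes for which $J^{-1}\sum_je_j\le C\Eul^{-b}$.

The receiver performs the tests in order and stops at the first success. Stopping at $j$ is described by the operator $\hat V_j=\hat T_j(1-\hat T_{j-1})\cdots(1-\hat T_1)$, which has two properties:
\begin{equation}
\|\hat V_j\rho_j\hat V_j^\dagger-\rho_j\|_1\le2\sqrt{e_j},\qquad
\hat V_j\sigma^{\otimes m}\hat V_j^\dagger\le\sigma^{\otimes m}.
\label{Eq:Gentle}
\end{equation}
The first is the usual estimate for sequential measurements.\cite{Sen2012} For a projector $\Pi$ and vectors $\Psi,\Psi'$, orthogonality gives $\|\Psi-\Pi\Psi'\|^2\le\|(1-\Pi)\Psi\|^2+\|\Psi-\Psi'\|^2$. Iterating this for a purification $\Psi$ of $\rho_j$ yields $\|\Psi-\hat V_j\Psi\|^2\le e_j$, and hence the trace norm bound. The second property holds because $\hat V_j$ is a contraction that commutes with $\hat N$, and so with $\sigma^{\otimes m}$.

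\subsection{Soft decoding}

After stopping at $j$, the receiver measures the mode $u_j$ with one of the three measurements of Sec.~\ref{Sec:Single}, whose gain we denote by $\kappa'$. The outcome of a block is a pair $(j,k)$, or an erasure if all tests fail. By Eq.~(\ref{Eq:Gentle}), an empty block produces $(j,k)$ with probability at most $Q(k)$.

For large $E$ the score obeys $t(k)\le\beta k+C_0$ with a constant $C_0$. Let $\bar t(k)$ be $t(k)$ clipped to the interval $[-\ln L,t_{\max}]$, where $t_{\max}=\beta(E+s)+C_0$. The last condition in Eq.~(\ref{Eq:CondP}) shows that clipping costs nothing asymptotically:
\begin{equation}
\langle t\rangle_P-\langle\bar t\rangle_P\le\beta\langle(k-E-s)_+\rangle_P\le C\sqrt E\,\Eul^{-b}=o(1).
\label{Eq:Clip}
\end{equation}

The symbol $X=(i,j)$ specifies the block and the mode, and is uniform over $MJ$ values. Give the candidate $x=(i,j)$ the score $S_x=\bar t(k)$ if block $i$ returned $(j,k)$, and $S_x=-\ln L$ otherwise. Bounding the conditional entropy of $X$ with the trial posterior proportional to $\Eul^{S_x}$, and applying Jensen's inequality, we find for the outcomes $\mathbf Y$ of a frame
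\begin{equation}
I(X;\mathbf Y)\ge\langle S_X\rangle-\ln\Bigl\langle\frac{1}{MJ}\sum_x\Eul^{S_x}\Bigr\rangle.
\label{Eq:Soft}
\end{equation}

Consider the second term. Each candidate in an empty block has $\langle\Eul^{S_x}\rangle\le1/L+\langle\Eul^t\rangle_Q\le1+o(1)$. The candidates in the occupied block together contribute at most $J/L+\Eul^{t_{\max}}$, since only one value of $j$ is observed. Moreover,
\[
\ln(MJ)\ge\beta E+\varepsilon L/2-O(\ln L),
\]
so $\Eul^{t_{\max}}/(MJ)\to0$. The logarithm in Eq.~(\ref{Eq:Soft}) is thus at most $o(1)$.

In the first term, $S_X+\ln L$ lies between $0$ and $t_{\max}+\ln L$, and vanishes unless the tests in the occupied block stop at the correct mode. The trace norm bound in Eq.~(\ref{Eq:Gentle}) gives
\[
\langle S_X\rangle\ge\langle\bar t\rangle_P-C(t_{\max}+\ln L)\Eul^{-b/2}=\langle\bar t\rangle_P-o(1).
\]
With Eqs.~(\ref{Eq:Score}) and (\ref{Eq:Clip}) we arrive at
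\begin{equation}
I(X;\mathbf Y)\ge\beta E-\Phi(E)+\kappa'-o(1).
\end{equation}

The blocks are measured separately and each has mean energy $E/M\le mn_a$. The information per frame is at most the sum of the informations per block, so $\PIE_m\ge I(X;\mathbf Y)/(Mmn_a)$, and likewise for $\PIE_{\rm PNR}$. Since $Mmn_a\le E+mn_a$ and $\varepsilon\ln L\to0$, the format attains at least
\begin{equation}
\beta-\frac{\Phi(E_m)-\kappa'+o(1)}{E_m}
\end{equation}
nats per photon. All estimates are uniform in $m\le L^\nu$. The choices $\kappa'=\kappa$, $0$, and $\kappa_{\rm d}$ give the three lower bounds in the theorem, which completes the proof.

\section{Outlook}

The two improvements over photon counting place very different demands on the receiver. The single-slot gain $\kappa_{\rm d}$ needs only a phase-locked auxiliary beam. At low noise its optimal amplitude is approximately $\beta n_b/\sqrt E$, far below the one-photon level. Changing the leading term of the gap is harder. Section~\ref{Sec:Converse} shows that it cannot be done with adaptive interferometers followed by arbitrary measurements on $o(\ln(1/n_a))$ modes at a time. The receiver of Sec.~\ref{Sec:PPM} does it with nondestructive photon number threshold tests, whose number $J$ grows exponentially with the pulse energy. A structured set of modes that needs fewer tests would be an important step towards an implementation.

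Our results assume coherent-state signals, ideal mode selection, and a fixed noise level. They are asymptotic in $\ln(1/n_a)$, and we make no claim about their numerical accuracy at a particular operating point. The regime $m\gtrsim L^3$ also remains open. The upper bound continues to hold for any power of $L$, but the photon number fluctuations of a pulse then exceed the margin $\ln M\approx L$ that PPM supplies for soft decoding. Whether another format attains Eq.~(\ref{Eq:Main}) there, or a different law takes over, is not settled by the present argument.

\begin{thebibliography}{99}

\bibitem{Giovannetti2014} V.~Giovannetti, R.~Garc\'{\i}a-Patr\'on, N.~J.~Cerf, and A.~S.~Holevo, ``Ultimate classical communication rates of quantum optical channels,'' {\em Nature Photon.} {\bf 8}, 796 (2014).

\bibitem{Jarzyna2017} M.~Jarzyna, ``Classical capacity per unit cost for quantum channels,'' arXiv:1704.06696 (2017).

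\bibitem{Ding2019} D.~Ding, D.~S.~Pavlichin, and M.~M.~Wilde, ``Quantum channel capacities per unit cost,'' {\em IEEE Trans. Inf. Theory} {\bf 65}, 418 (2019).

\bibitem{Banaszek2019} K.~Banaszek, L.~Kunz, M.~Jarzyna, and M.~Jachura, ``Approaching the ultimate capacity limit in deep-space optical communication,'' arXiv:1902.03654 (2019).

\bibitem{Jarzyna2019} M.~Jarzyna, ``Attaining classical capacity per unit cost of noisy bosonic Gaussian channels,'' arXiv:1912.09931 (2019).

\bibitem{Review2025} M.~Jarzyna, L.~Kunz, W.~Zwoli\'nski, M.~Jachura, and K.~Banaszek, ``Photon information efficiency limits in deep-space optical communications,'' arXiv:2503.13161 (2025).

\bibitem{Lapidoth2011} A.~Lapidoth, J.~H.~Shapiro, V.~Venkatesan, and L.~Wang, ``The Poisson channel at low input powers,'' arXiv:0810.3564 (2008).

\bibitem{Wang2014} L.~Wang and G.~W.~Wornell, ``A refined analysis of the Poisson channel in the high-photon-efficiency regime,'' arXiv:1401.5767 (2014).

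\bibitem{Chung2016} H.~W.~Chung, S.~Guha, and L.~Zheng, ``Superadditivity of quantum channel coding rate with finite blocklength joint measurements,'' {\em IEEE Trans. Inf. Theory} {\bf 62}, 5938 (2016).

\bibitem{Mahmood2026} A.~Mahmood, A.~B.~Wagner, and M.~M.~Wilde, ``Photon-number fluctuations and exact capacity corrections for quantum optical communication,'' arXiv:2612.18969 (2026).

\bibitem{Arecchi1966} F.~T.~Arecchi, A.~Bern\'e, A.~Sona, and P.~Burlamacchi, ``Photocount distributions and field statistics,'' {\em IEEE J. Quantum Electron.} {\bf 2}, 341 (1966).

\bibitem{Hiai1991} F.~Hiai and D.~Petz, ``The proper formula for relative entropy and its asymptotics in quantum probability,'' {\em Commun. Math. Phys.} {\bf 143}, 99 (1991).

\bibitem{Sutter2017} D.~Sutter, M.~Berta, and M.~Tomamichel, ``Multivariate trace inequalities,'' {\em Commun. Math. Phys.} {\bf 352}, 37 (2017); arXiv:1604.03023.

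\bibitem{Berta2017} M.~Berta, O.~Fawzi, and M.~Tomamichel, ``On variational expressions for quantum relative entropies,'' {\em Lett. Math. Phys.} {\bf 107}, 2239 (2017).

\bibitem{Takeoka2008} M.~Takeoka and M.~Sasaki, ``Discrimination of the binary coherent signal: Gaussian-operation limit and simple non-Gaussian near-optimal receivers,'' {\em Phys. Rev. A} {\bf 78}, 022320 (2008).

\bibitem{Lapidoth2003} A.~Lapidoth and S.~M.~Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' {\em IEEE Trans. Inf. Theory} {\bf 49}, 2426 (2003).

\bibitem{Rosati2017} M.~Rosati, A.~Mari, and V.~Giovannetti, ``The capacity of coherent-state adaptive decoders with interferometry and single-mode detectors,'' arXiv:1703.05701 (2017).

\bibitem{Guha2011} S.~Guha, ``Structured optical receivers to attain superadditive capacity and the Holevo limit,'' {\em Phys. Rev. Lett.} {\bf 106}, 240502 (2011).

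\bibitem{Giovannetti2012} V.~Giovannetti, S.~Lloyd, and L.~Maccone, ``Achieving the Holevo bound via sequential measurements,'' {\em Phys. Rev. A} {\bf 85}, 012302 (2012).

\bibitem{Sen2012} P.~Sen, ``Achieving the Han--Kobayashi inner bound for the quantum interference channel by sequential decoding,'' arXiv:1109.0802 (2011).

\bibitem{Wilde2012} M.~M.~Wilde, S.~Guha, S.-H.~Tan, and S.~Lloyd, ``Explicit capacity-achieving receivers for optical communication and quantum reading,'' arXiv:1202.0518 (2012).

\end{thebibliography}

\end{document}
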